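# Legendre transform and optimal stopping in polynomial time, with two case studies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two classical optimal stopping problems can be solved to $n$ binary digits in time polynomial in $n$: 1) the optimal investment problem with any fixed number of cost factors, and 2) the finite-horizon American put on one or several assets. Both the value and the stopping boundary are computed. A Legendre transform in the strike turns each problem into a Bellman equation on a fixed domain. We bound all derivatives of its solution, up to the free boundary and up to expiry. It follows that an explicit linear programme with polynomially many unknowns has exponentially small error.

## 1. Introduction

The optimal stopping problem studied in this paper is to find the value function
$$V(t,x):=\sup_{\tau\le t}\mathbb E_x\Big(e^{-r\tau}\Big(K-\sum_{i=1}^dX^{(i)}_\tau\Big)^+\Big),\qquad x\in(0,\infty)^d,\tag{1.1}$$
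and the stopping region. Here $X^{(i)}_v=x_i\exp(m_iv+B^{(i)}_v)$, where $B$ is a centred Brownian motion with non-singular covariance matrix $R$ and $m_i=\mu_i-R_{ii}/2$. We assume $r,K>0$ and $\mu_i\le r$, and consider two cases.

* **(I)** *The optimal investment problem:* $t=\infty$.
* **(A)** *The American (basket) put:* $0<t\le T<\infty$ and all $\mu_i>0$. Thus the dividend yields $r-\mu_i$ lie in $[0,r)$.

Put $s:=\sum_ix_i$ and $\xi:=(\log(x_i/x_d))_{i<d}$. The stopping region has the form $\{s\le b(t,\xi)\}$.

Problem (I) originates with McDonald and Siegel [22] and Olsen and Stensland [24]. The half-space solution proposed in [13] fails outside degenerate cases [6, 23]. Christensen and Salminen [8] characterised $b$ by an integral equation coming from the Riesz representation. They pointed out that an explicit description was lacking, and proposed an iteration without a convergence proof; see [9] for a related problem. For (A) with $d=1$, the corresponding characterisation is due to Peskir [25].

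These characterisations do not say how hard it is to find $b$. The error bounds we know of for numerical methods lead to a cost that is a power of $1/\varepsilon$, hence exponential in the number of digits; Lamberton's bound for the binomial tree [18] is an example. Chebyshev approximation is combined with time stepping in [11]. The collocation method of Andersen, Lake and Offengenden [1] is very fast in practice, but we know of no proof that it converges exponentially. The difficulties are that $D^2V$ jumps across an unknown surface and that this surface is singular at expiry. Our main result is the following.

**Theorem 1.1.** *Fix $d$ and rational parameters satisfying (I) or (A). There is a deterministic algorithm which, given $n$ and a rational point $x$ (and $t$, in case (A)) of at most $n$ bits, computes $V(t,x)$ and $b(t,\xi)$ with error at most $2^{-n}$. It uses $O(n^{c_0d})$ bit operations, where $c_0$ is an absolute constant.*

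Thus $V$ and $b$ are computable in polynomial time, as the Black–Scholes formula is. The implied constant depends on the parameters. The exponent $c_0$ obtained here is large, and we make no claim of practical efficiency. Finite horizons with some $\mu_i\le0$ are not covered.

The analytic core is Theorem 3.1, which bounds the derivatives of every order. Smoothness of $b$ before expiry is known [4, 19], and Kinderlehrer and Nirenberg [15, 16] introduced the partial Legendre transform to obtain local regularity of free boundaries. Local estimates, however, lose a factor $t^{-1/2}$ with each $\xi$-derivative, which would make the cost exponential. We use the transform globally and show that only logarithms are lost.

Bellman equations of the kind we obtain also arise in stopping with expectation constraints [2]. Semi-infinite linear programming over harmonic majorants was introduced by Christensen [5]; its exactness is tied to the representability question of [7]. Our programme acts on the transform and needs no such hypothesis.

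Section 2 introduces the transform, Section 3 treats its regularity, and Section 4 solves the two problems. The proofs of the preliminary lemmas are collected in an appendix.

## 2. The Legendre transform of the value function

### 2.1. Problem reduction

By scaling we take $K=T=1$, and write $V(t,y;K)$ when another strike is needed. We work in the variables $y_i=\log x_i$, in which the process is $Y_v=y+mv+B_v$. The symbols $\nabla$ and $D^2$ refer to $y$, and
$$\mathcal G:=\tfrac12\nabla\cdot R\nabla+m\cdot\nabla,\qquad \mathcal L:=\partial_t-\mathcal G+r,\qquad \partial_{\mathbf 1}:=\mathbf 1\cdot\nabla,\qquad \mathbf 1:=(1,\dots,1).$$
Positive constants $c,C$ depend only on the parameters. We put $\ell(t):=1+|\log t|$. *In case (I) nothing depends on time, and $t$ is to be read as $1$ in all estimates.* We use the Harnack inequality, interior derivative estimates and Schauder estimates for linear parabolic equations freely [21].

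The function $V$ is continuous, positive, convex in $(x,K)$, non-decreasing in $t$ and non-increasing in $x$. Since $e^{-rv}X_v^{(i)}$ is a supermartingale,
$$w:=V-1+s\ge0$$
is non-decreasing in each $y_i$. The stopping and continuation regions are $\mathcal S=\{w=0\}$ and $\mathcal C=\{w>0\}$. Splitting the strike in the proportions $x_i/s$ bounds $V$ by a sum of one-dimensional perpetual puts. Hence $0<b_0\le b<1$ for a constant $b_0$. The function
$$\delta:=\log(s/b)$$
is non-decreasing in each $y_i$ and satisfies $\delta(t,y+h\mathbf 1)=\delta(t,y)+h$. It is therefore $1$-Lipschitz in $y$ for the maximum norm.

The Riesz representation of $V$ is
$$V=H+U,\qquad U(t,y)=\mathbb E\int_0^te^{-rv}(f1_{\mathcal S})(t-v,Y_v)\,dv,\qquad f:=r-\sum_i(r-\mu_i)x_i,\tag{2.1}$$
where $H$ is the European price and $0\le f\le r$ on $\mathcal S$ [14, 17]. In case (I) it holds with $H=0$ and upper limit $\infty$ [8]. Consequently $\nabla V$ is continuous, $V_t$ and $D^2V$ are locally integrable to every power, and $\mathcal Lw=-f1_{\mathcal C}$.

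Since $V(t,y;K)=KV(t,y-\mathbf 1\log K)$, the strike derivatives at $K=1$ are
$$p:=\partial_KV=V-\partial_{\mathbf 1}V,\qquad q:=\partial_K^2V=-\partial_{\mathbf 1}p=\sum_{i,j}\Gamma_{ij}\ge0,\qquad \Gamma_{ij}:=x_ix_j\partial_{x_i}\partial_{x_j}V.$$
On $\mathcal S$ we have $p=1$. On $\mathcal C$ the functions $p,q,\Gamma_{ij}$ are annihilated by $\mathcal L$.

For a starting point in $\mathcal C$, let $\tau$ be the optimal stopping time, that is, the first entrance of $(t-v,Y_v)$ into $\mathcal S$, capped at the horizon. Let $\mathcal E:=\{\tau<\infty,\ s(Y_\tau)<1\}$. Then $V(t,y;K)\ge\mathbb E(e^{-r\tau}(K-s(Y_\tau));\mathcal E)$, with equality at $K=1$. Hence
$$p=\mathbb E(e^{-r\tau};\mathcal E)\in(0,1).\tag{2.2}$$
On $\mathcal E$ the sum $s(Y)$ has fallen below $1$, so Brownian hitting estimates give
$$p\le Cs^{-c},\qquad\text{and in case (A)}\quad\lim_{t\downarrow0}\ \sup_{\log s\ge t^{1/4}}p(t,y)=0.\tag{2.3}$$

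### 2.2. Preliminary results

The following four lemmas are proved in A1–A4 of the appendix.

**Lemma 2.1.** *In case (A), $b$ is locally Lipschitz in $t$. For $0<t\le2$,*
$$|\log b|\le C\ell(t)\sqrt t,\qquad|\partial_t\log b|\le C\ell(t)/\sqrt t.$$

**Lemma 2.2.** *Let $\varrho(t):=\varepsilon_0\sqrt t/\ell(t)$ with $\varepsilon_0>0$ sufficiently small. In the layer $\{0<\delta\le\varrho(t)\}$,*
$$|D^2V|\le C,\qquad c\le q\le C,\qquad1-p\le C\delta.$$

**Lemma 2.3.**

(i) *On $\mathcal C$ we have $q\le Ct^{-1/2}$.*

(ii) *Let $F$ be smooth on $\mathcal C$, with $\mathcal LF\ge0$ and $\liminf F\ge0$ at the free boundary. In case (I) assume that $F$ is bounded below. In case (A) assume that*
$$F^-\le A\,\ell(t)^21_{\{\log s\le t^{1/4}\}}+\eta(t)(1+q)$$
*for some constant $A$ and some bounded $\eta$ with $\eta(0+)=0$. Then $F\ge0$.*

(iii) *On $\mathcal C$,*
$$V+|\nabla V|\le p\le Cq,\qquad|V_t|+|D^2V|+|\nabla p|\le Cq,\qquad p(1-p)\le C\sqrt t\,q.$$

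For a sufficiently large number $N$ define on $\mathcal C$ the weight
$$\Lambda:=N-\log(tq).$$
By Lemma 2.3,
$$\tfrac12(N+\ell(t))\le\Lambda\le N+C+|\log t|+|\log p|.\tag{2.4}$$
The constants $c,C$ never depend on $N$. We write $q_0,s_0,\Lambda_0$ for values at a chosen base point.

**Lemma 2.4.** *There is $\varepsilon_1>0$, independent of $N$, with the following property. For $(t_0,y_0)\in\mathcal C$ put $\rho_1:=\varepsilon_1\sqrt{t_0}/\Lambda_0^2$ and $W:=(t_0-\rho_1^2,t_0]\times\{|y-y_0|<\rho_1\}$. Then $cq_0\le q\le Cq_0$ on $W\cap\mathcal C$. If $W$ meets $\mathcal S$, then $q_0\ge c$.*

### 2.3. Basic idea: a Bellman equation on a fixed domain

We now use $p$ also as a coordinate and define
$$u(t,\xi,p):=\frac1s\sup_{K>0}\big(pK-V(t,y;K)\big),\qquad0\le p\le1.$$
By homogeneity the right-hand side depends on $y$ only through $\xi$. Convex duality gives
$$V=\max_{0\le p\le1}\big(p-s\,u(t,\xi,p)\big),\qquad\frac1{b(t,\xi)}=u_p(t,\xi,1).\tag{2.5}$$
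Using $V(t,y;K)\ge(K-s)^+$ and the choices $K\downarrow0$, $K=s/b_0$ and $K=s$, we get
$$0\le u\le p,\qquad u\ge1-(1-p)/b_0,\qquad u\ge p-C\sqrt t.\tag{2.6}$$
In particular $u=1$ at $p=1$.

Since $q>0$ and (2.3) holds, $(t,y)\mapsto(t,\xi(y),p(t,y))$ is a diffeomorphism of $\mathcal C$ onto $\{0<p<1\}$. We identify corresponding points. The free boundary becomes the plane $p=1$.

Let $\omega:=x/s$, which is a function of $\xi$. Let $\Pi$ be the matrix with columns $e_j-e_d$, $j<d$. For $\zeta\in\mathbb R^d$ put $\nabla^\zeta:=\Pi\nabla_\xi+\zeta\partial_p$ and
$$\mathcal A^\zeta\varphi:=\varphi_t-\tfrac12\nabla^\zeta\cdot R\nabla^\zeta\varphi-\omega\cdot R\nabla^\zeta\varphi-m\cdot\Pi\nabla_\xi\varphi-rp\varphi_p+(r-\mu\cdot\omega)\varphi.$$
We write $\mathcal A^*$ for the operator obtained by substituting $\zeta=\nabla p(t,y)$ in the coefficients. Because $\mathcal Lp=0$, the chain rule gives
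$$\mathcal L\widetilde\varphi=s\,\mathcal A^*\varphi,\qquad\text{where }\ \widetilde\varphi(t,y):=s\,\varphi(t,\xi(y),p(t,y)).\tag{2.7}$$

**Proposition 2.5.** *For $0<p<1$, with $|z|_R^2:=z\cdot Rz$,*
$$\max_{\zeta}\mathcal A^\zeta u=\mathcal A^0u+\frac{|\omega u_p+\Pi\nabla_\xi u_p|_R^2}{2u_{pp}}=0.\tag{2.8}$$
*The maximum is attained at $\zeta=\nabla p$, so the linearisation of (2.8) at $u$ is $\mathcal A^*$. Moreover,*
$$su_p=1,\quad sq\,u_{pp}=1,\quad s|\nabla_\xi u_p|\le C,\quad s(u+|\nabla_\xi u|)\le Cp,\quad s(|u_t|+|D_\xi^2u|)\le Cq.\tag{2.9}$$

*Proof.* At corresponding points the supremum defining $u$ is attained at $K=1$. Hence $\widetilde u=p-V$ and $su_p=1$. The first identity and (2.7) give $\mathcal A^*u=0$. Differentiating the second in $y$ gives
$$\omega u_p+\Pi\nabla_\xi u_p+u_{pp}\nabla p=0.$$
The scalar product with $\mathbf 1$ yields $sq\,u_{pp}=1$. The identity also says that $\nabla p$ is the critical point of the concave quadratic $\zeta\mapsto\mathcal A^\zeta u$. This proves (2.8).

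Regard $\hat u:=su$ as a function of the independent variables $(t,y,p)$. At corresponding points,
$$\hat u_t=-V_t,\quad\nabla\hat u=-\nabla V,\quad\nabla\hat u_p=-\frac{\nabla p}q,\quad D^2\hat u=-D^2V+\frac{\nabla p\otimes\nabla p}q.$$
Lemma 2.3(iii) now gives the remaining bounds. ∎

Subsolutions of (2.8) are described by linear inequalities which do not involve $b$. It remains to show that $u$ is smooth enough to be approximated efficiently by such subsolutions.

## 3. Regularity of the transform

**Theorem 3.1.** *In cases (I) and (A), $u$ is smooth up to $p=1$. If $k=i+|\beta|+j\ge1$, then*
$$t^i\,(p(1-p))^j\,\big|\partial_t^i\partial_\xi^\beta\partial_p^ju\big|\le\big(C(k+|\log t|+|\log p|)\big)^{15k}.\tag{3.1}$$
*If $k=i+|\beta|\ge1$, then*
$$t^i\,\big|\partial_t^i\partial_\xi^\beta(1/b)\big|\le\sqrt t\,\big(C(k+|\log t|)\big)^{15k}.\tag{3.2}$$
*The constant $C$ does not depend on $k$, $t$, $\xi$ or $p$.*

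The proof occupies this section. Fix a maximal order $k^*$ and take $N=N_1k^*$, where the large constant $N_1$ is chosen last. All constants $c,C$ are independent of $k^*$, $N_1$ and the base point.

### 3.1. Local coordinates

Fix a base point $Z_0=(t_0,\xi_0,p_0)$ corresponding to $(t_0,y_0)\in\mathcal C$. Put $\rho:=\varepsilon_2\sqrt{t_0}/\Lambda_0^2$, with $\varepsilon_2$ small compared with $\varepsilon_1$, and let
$$t'=\frac{t-t_0}{\rho^2},\qquad\xi'=\frac{\xi-\xi_0}\rho,\qquad p'=\frac{p-p_0}{\rho q_0},\qquad\kappa:=\frac{s_0}{q_0\rho^2}.$$
Let $Q_\lambda:=\{-\lambda^2<t'\le0,\ |\xi'|<\lambda,\ |p'|<\lambda,\ p\le1\}$. We write $\|\cdot\|_{\alpha,\lambda}$ and $\|\cdot\|_{2+\alpha,\lambda}$ for the parabolic Hölder norms on $Q_\lambda$ in the primed variables.

We first check that on $Q_3\cap\{p<1\}$
$$p>0,\qquad c\le q/q_0\le C,\qquad c\le s/s_0\le C,\qquad|\Lambda-\Lambda_0|\le C.\tag{3.3}$$
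By Lemmas 2.3 and 2.4, $|V_t|+|\nabla V|+|D^2V|\le Cq_0$ almost everywhere in $W$. Interpolation gives, in the cylinder of half the size,
$$|p(t,y)-p_0|\le Cq_0\big(|t-t_0|^{1/2}+|y-y_0|\big).$$
Let $(t,\xi,p)\in Q_3$ with $p<1$. By Lemma 2.1 and the Lipschitz property of $\delta$, there is $(t,y_1)\in\mathcal C$ with $\xi(y_1)=\xi$ and $|y_1-y_0|\le C\rho$. Then $|p(t,y_1)-p|\le C\rho q_0$. In the direction $\mathbf 1$, the function $p(t,\cdot)$ decreases at rate at least $cq_0$ in $W\cap\mathcal C$, and it equals $1$ on $\mathcal S$. So it takes the value $p$ at a point $y_1+h\mathbf 1$ with $|h|\le C\rho$. This point lies in $W$, and (3.3) follows.

Consider the vector
$$J:=\Big(\xi-\xi_0,\ \frac p{q_0},\ \frac{s_0}{q_0}\big(u,u_t,\nabla_\xi u,D^2_\xi u\big),\ s_0\big(u_p,\nabla_\xi u_p\big),\ s_0q_0u_{pp}\Big).$$
By (2.9) and (3.3), $J$ is bounded on $Q_3$ and its last entry is at least $c$. Multiplied by $s_0/q_0$, equation (2.8) takes the form $\Phi(J)=0$. The function $\omega$ is bounded and holomorphic for $|\operatorname{Im}\xi_j|<1$. Hence $\Phi$ is bounded and holomorphic in a complex ball of fixed radius around each value of $J$. Since $\mathbf 1\cdot\omega=1$ and $\Pi^{\top}\mathbf 1=0$, the derivative of $\Phi$ in the last entry is at most $-c$.

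We use the Evans–Krylov estimate in the following form; see [28] for the interior case and [20] for the boundary case.

> Let $G(M,Z)$ be concave and uniformly elliptic in the matrix $M$. Assume that $G(0,\cdot)$ is bounded and that $G$ is Lipschitz in $Z$ for the parabolic distance, uniformly in $M$. Consider a bounded continuous solution of $v_t=G(D^2v,Z)$ in a cylinder, or in a half cylinder with bounded affine data on the flat side. Then $v$ is $C^{2+\alpha}$ on each smaller (half) cylinder, with $\alpha\in(0,1)$ and the norm controlled by these bounds.

Let $\bar u$ be $\kappa$ times the difference between $u$ and its first-order Taylor polynomial in $(\xi,p)$ at $Z_0$. In the primed variables, the time derivative and the second space derivatives of $\bar u$ are entries of $J$. Thus $\bar u$ and its space gradient are bounded and parabolically Lipschitz, and so are the lower-order entries of $J$.

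In (2.8) we may restrict to $\zeta=q_0\zeta'$ with $|\zeta'|\le C$ and $\mathbf 1\cdot\zeta'\le-c$, since this set contains the maximiser. For such $\zeta'$ the matrices $(\Pi\ \ \zeta')$ are uniformly invertible. So $\bar u$ solves an equation of the above type, and it is affine on $p=1$. Therefore
$$\|J\|_{\alpha,2}\le C.$$
Difference quotients and Schauder estimates now show that $u$ is smooth up to $p=1$.

### 3.2. Derivatives in $t$ and $\xi$

Let $\mathcal D:=(t_0\partial_t,\nabla_\xi)$. We prove by induction on $k=|\beta|\in\{1,\dots,k^*\}$ that at every base point
$$\|\kappa\,\mathcal D^\beta u\|_{2+\alpha,1}\le k!\,\Lambda_0^{12k-6}.\tag{3.4}$$
Assume this for all orders below $k$. Put $h:=\mathcal D^\beta u$ and $\nu:=12k-12$. There are three steps.

*Step 1: the equation for $h$.* Apply the hypothesis at the base points lying in $Q_2$. Their scales are comparable by (3.3). The factors $(t_0/t)^{k^*}$ and $(\Lambda/\Lambda_0)^{12k^*}$ are bounded because $\Lambda_0\ge N_1k^*/2$. Thus
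$$\|\mathcal D^\gamma J\|_{\alpha,2}\le C\,|\gamma|!\,\Lambda_0^{12|\gamma|-6},\qquad1\le|\gamma|<k.\tag{3.5}$$
By Faà di Bruno's formula, $0=\Phi'(J)\mathcal D^\beta J+\mathcal R$, where $\mathcal R$ is a sum over partitions of the $k$ differentiations into $j\ge2$ blocks. Cauchy's estimates give $\|\Phi^{(j)}(J)\|_{\alpha,2}\le C^jj!$. Summing the product of the factorials of the block sizes over all partitions with $j$ blocks gives $\frac{k!}{j!}\binom{k-1}{j-1}$. For large $N_1$ we obtain
$$\|\mathcal R\|_{\alpha,2}\le k!\sum_{j=2}^kC^j\binom{k-1}{j-1}\Lambda_0^{12k-6j}\le Ck\,k!\,\Lambda_0^\nu.\tag{3.6}$$
The term $\Phi'(J)\mathcal D^\beta J$ equals $(s_0/q_0)\mathcal A^*h$, apart from a term with bounded Hölder norm when $k=1$. Hence
$$\|(s_0/q_0)\mathcal A^*h\|_{\alpha,2}\le Ck\,k!\,\Lambda_0^\nu,\qquad h=0\ \text{ on }p=1.\tag{3.7}$$

*Step 2: the size of $h$.* We claim that on $Q_2$
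$$s|h|\le Ck\,k!\,tq\Lambda^\nu.\tag{3.8}$$
If $\mathcal D^\beta$ contains $t_0\partial_t$, this follows from (3.5) and the bound on $J$, because $(s_0/q_0)u_t$ is an entry of $J$. In case (I) the same argument applies to the entry $(s_0/q_0)\nabla_\xi u$.

It remains to treat $h=\partial_\xi^\beta u$ in case (A), where a global argument is needed. Now $h$ does not depend on the base point. So (2.7) and (3.7) give
$$|\mathcal L\widetilde h|\le Ck\,k!\,q\Lambda^\nu\quad\text{on all of }\mathcal C.$$
Let $\Psi(z):=z(N-\log z)^\nu$. Since $\Lambda\ge2\nu$, at $z=tq$ we have $\Psi'\ge\Lambda^\nu/2$, $\Psi''\le0$ and $\Psi\ge z\Psi'$. As $\mathcal L(tq)=q$, it follows that
$$\mathcal L\Psi(tq)=\Psi'q-\tfrac12\Psi''\,|t\nabla q|_R^2+r(\Psi-tq\Psi')\ge\tfrac12q\Lambda^\nu.$$
For a suitable constant $C_1$, the functions $F:=C_1k\,k!\,\Psi(tq)\pm\widetilde h$ therefore satisfy $\mathcal LF\ge0$. They also have $\liminf F\ge0$ at the free boundary, where $\widetilde h$ vanishes.

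To apply Lemma 2.3(ii) we bound $F^-\le|\widetilde h|$. If $k=1$, then $|\widetilde h|\le Cp$ by (2.9), and (2.3) applies. If $k\ge2$, then (3.4) at order $k-1$ gives
$$|\widetilde h|\le k!\,\sqrt t\,q\Lambda^{12k}\le C_{k,N}\,t^{1/4}(1+q).$$
In both cases Lemma 2.3(ii) yields $F\ge0$, which is (3.8).

*Step 3: conclusion.* In the primed variables $\rho^2\mathcal A^*$ is uniformly parabolic, with coefficients bounded in $C^\alpha$. By the Schauder estimate, (3.7) and (3.8),
$$\|\kappa h\|_{2+\alpha,1}\le Ck\,k!\,\Lambda_0^\nu\,(1+t_0/\rho^2)\le Ck\,k!\,\Lambda_0^{12k-8}.$$
For large $N_1$ we have $Ck\le\Lambda_0^2$, and (3.4) follows.

### 3.3. Derivatives in $p$

Adjoin to $\mathcal D$ the operator $\varepsilon_3\partial_{p'}=\varepsilon_3\rho q_0\partial_p$, with $\varepsilon_3\le1$ to be chosen. Let $\bar J$ consist of $\bar u$, its time derivative, and its first and second space derivatives, all in the primed variables. Then $J$ is an affine function of $\bar J$, $\xi-\xi_0$ and $(p-p_0)/q_0$, with bounded coefficients. Put
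$$a_k:=\frac1{k!}\max_{|\beta|=k}|\mathcal D^\beta\bar J(Z_0)|_\infty .$$
We have $a_0\le C$, and we show by induction that $a_k\le\Lambda_0^{12k-6}$ for $1\le k\le k^*$.

If $\mathcal D^\beta$ contains no $p$-derivative, use (3.4). Otherwise consider an entry $e$ of $\bar J$ other than $\bar u_{p'p'}$. Its $p'$-derivative is an entry of $\bar J$, or a $t'$- or $\xi'$-derivative of an entry. Since $\partial_{t'}=(\rho^2/t_0)\,t_0\partial_t$ and $\nabla_{\xi'}=\rho\nabla_\xi$, we get
$$|\mathcal D^\beta e(Z_0)|\le\varepsilon_3\,k!\,(a_k+a_{k-1}).$$
For the remaining entry, solve $\Phi'(J)\mathcal D^\beta J+\mathcal R=0$ for $\mathcal D^\beta\bar u_{p'p'}$, and estimate $\mathcal R(Z_0)$ exactly as in (3.6). Altogether,
$$a_k\le\max\big\{\Lambda_0^{12k-6},\ C\varepsilon_3(a_k+a_{k-1})+Ck\Lambda_0^{12k-12}\big\}.$$
Taking $C\varepsilon_3\le1/4$ and $N_1$ large closes the induction.

The quantities $1/\kappa$, $|\nabla_\xi u(Z_0)|$ and $\rho q_0u_p(Z_0)$ are bounded. Hence $|\mathcal D^\beta u(Z_0)|\le Ck!\,\Lambda_0^{12k}$. Lemma 2.3(iii) gives $\rho q_0\ge cp_0(1-p_0)/\Lambda_0^2$. Taking $k^*=k$ and using (2.4) proves (3.1).

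Finally, for derivatives in $t$ and $\xi$, (3.4) gives $|\mathcal D^\beta u_p(Z_0)|\le C\rho\,k!\,\Lambda_0^{12k}$. Letting $p_0\uparrow1$ and using (2.5) proves (3.2). ∎

## 4. Solution of the investment problem and the American put

### 4.1. The linear programme

Introduce the variables $\theta:=\log t$ and $\pi:=\log(p/(1-p))$, and the box
$$\mathcal B_n:=\{-n\le\theta\le0,\ |\xi|_\infty\le n^2,\ |\pi|\le n\}.$$
In case (I) the variable $\theta$ is omitted. Let $\mathcal B_n'$ be the part of $\mathcal B_n$ where $|\xi|_\infty\le n^2/2$. We call a polynomial $\varphi(\theta,\xi,\pi)$ *admissible* if it has degree at most $n^{20}$ in each variable and
$$\varphi\le p\quad\text{and}\quad\mathcal A^\zeta\varphi\le0\qquad\text{on }\mathcal B_n,\ \text{for all }|\zeta|_\infty\le2^n.\tag{4.1}$$
These are explicit linear conditions on the coefficients of $\varphi$.

**Theorem 4.1.** *For all sufficiently large $n$ the following hold.*

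(i) *Every admissible $\varphi$ satisfies $\varphi\le u+Ce^{-n/2}$ on $\mathcal B'_n$.*

(ii) *Some admissible $\varphi_n$ satisfies $|\varphi_n-u|\le2e^{-n}$ on $\mathcal B_n$. It satisfies (4.1) with margin $e^{-Cn}$, and its Chebyshev coefficients on $\mathcal B_n$ are bounded by $2^{d+1}$.*

*In particular, $|u(Z)-\sup\{\varphi(Z):\varphi\text{ admissible}\}|\le Ce^{-n/2}$ for all $Z\in\mathcal B_n'$.*

*Proof.* (i) The box $\mathcal B_n$ corresponds to a compact subset of $\mathcal C$, on which $|\nabla p|\le Cq\le Ce^{n/2}\le2^n$. By (2.7), $F:=\widetilde\varphi-\widetilde u$ satisfies $\mathcal LF\le0$ there. With $\sigma$ the exit time of $(t-v,Y_v)$ from this set,
$$F(t,y)\le\mathbb E\big(e^{-r\sigma}F(t-\sigma,Y_\sigma)\big).$$
On the faces $\theta=-n$ and $\pi=\pm n$, (2.6) gives $\varphi-u\le p-u\le Ce^{-n/2}$. Since $\mathbb E(e^{-r\sigma}s(Y_\sigma))\le s(y)$, these faces contribute at most $Ce^{-n/2}s(y)$.

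On the faces $|\xi|_\infty=n^2$ we have $F\le s\le e^{Cn}$ by (2.3). To reach them, the Brownian motion with drift $\xi(Y)$ must travel a distance $n^2/2$. They therefore contribute at most $Ce^{Cn-cn^2}$. Dividing by $s(y)\ge b_0$ proves (i).

(ii) For a sufficiently large fixed integer $\lambda\ge2$,
$$\max_\zeta\mathcal A^\zeta p^\lambda=p^\lambda\Big(r-\mu\cdot\omega-r\lambda+\frac{\lambda|\omega|_R^2}{2(\lambda-1)}\Big)\le-p^\lambda.$$
By (2.6) and (2.8), $u_n:=(1-e^{-n})u+e^{-n}p^\lambda$ satisfies (4.1) with margin $e^{-Cn}$. Let $\varphi_n$ be its Chebyshev series on $\mathcal B_n$, truncated at degree $n^{20}$. The bound on the coefficients follows from $0\le u_n\le1$.

Since $\partial_\theta=t\partial_t$ and $\partial_\pi=p(1-p)\partial_p$, Theorem 3.1 bounds the derivatives of $u_n$ of order $k\le n$ in $(\theta,\xi,\pi)$ by $(Cn)^{16k}$ on $\mathcal B_n$. Write each variable as an affine function of the cosine of an angle. The $n$-th derivative in each angle is then at most $(Cn)^{19n}$. By integration by parts, the Chebyshev coefficient with multi-index $j\ne0$ is at most $(Cn)^{19n}|j|_\infty^{-n}$.

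The corresponding basis polynomial has $C^2$ norm at most $C|j|_\infty^4$. Summing over $|j|_\infty>n^{20}$ gives
$$\|\varphi_n-u_n\|_{C^2(\mathcal B_n)}\le(C/n)^n.$$
In the variables $(\theta,\xi,\pi)$ the coefficients of $\mathcal A^\zeta$ are at most $e^{Cn}$. So the margin survives for large $n$. ∎

### 4.2. Proof of Theorem 1.1

We use two algorithmic results.

* Whether $O(l)$ polynomial inequalities in $l$ real variables have a solution can be decided in $L^{O(1)}(l\Delta)^{O(l)}$ bit operations. Here $\Delta$ bounds the degrees and $L$ the bit size of the coefficients (Renegar [26]).
* The central-cut ellipsoid method in $\mathbb R^D$, started from a ball of radius $A$, runs with polynomial bit precision. After a number of cuts polynomial in $D$ and $\log(A/\eta)$, the region left by the cuts contains no ball of radius $\eta$ [12, Section 3.2].

*Step 1: separation.* Identify $\varphi$ with its vector of $D\le(n^{20}+1)^{d+1}$ Chebyshev coefficients. Put $\eta:=2^{-n^2}$ and let $\mathcal K$ be the ball of radius $\eta$ around $\varphi_n$. For large $n$, $\mathcal K$ lies in the cube $[-2^{d+2},2^{d+2}]^D$. Its elements satisfy (4.1) with margin $4\eta$ and are within $3e^{-n}$ of $u$.

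The coefficients in (4.1) are polynomials in $\zeta$, $e^{-\theta}$, $p$, $1/(p(1-p))$ and $\omega$. The last four functions are holomorphic and bounded by $e^{Cn}$ within distance $1$ of $\mathcal B_n$. By Chebyshev interpolation we replace them by rational polynomials of degree $O(n^4)$, so that $\varphi-p$ and $\mathcal A^\zeta\varphi$ change by at most $\eta$ for all $\varphi$ in the cube. This produces polynomials $G_1,G_2$ in at most $2d+1$ variables $(\theta,\xi,\pi,\zeta)$, depending affinely on $\varphi$.

A rational $\varphi$ outside the cube is separated from $\mathcal K$ by a face of the cube. For $\varphi$ in the cube, decide whether some $G_i$ is at least $-\eta$ somewhere on $\mathcal B_n\times[-2^n,2^n]^d$. If not, $\varphi$ is admissible.

If so, repeated bisection of this box finds a rational point with $O(n^2)$ bits at which $G_i\ge-2\eta$, because the Lipschitz constant of $G_i$ is at most $e^{Cn}$. At that point $G_i\le-3\eta$ for every element of $\mathcal K$. This gives a rational hyperplane separating $\varphi$ from $\mathcal K$. The procedure takes $n^{O(d)}$ operations when $\varphi$ has $n^{O(d)}$ bits.

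*Step 2: evaluation of $u$.* Let $Z\in\mathcal B'_n$ have rational coordinates $(\theta,\xi,\pi)$, and let $a$ be a trial value. Run the ellipsoid method with the cuts of Step 1. When a centre $\varphi$ is found admissible, report success if $\varphi(Z)\ge a$. Otherwise cut with the linear functional $\varphi\mapsto\varphi(Z)$.

Success implies $a\le u(Z)+Ce^{-n/2}$ by Theorem 4.1(i). If $a\le u(Z)-3e^{-n}$, every cut retains $\mathcal K$, so success occurs within $n^{O(d)}$ steps. Bisection in $a$ thus gives $u(Z)$ with error $Ce^{-n/2}$ in $n^{O(d)}$ operations.

*Step 3: evaluation of $V$ and $b$.* For an input of $n$ bits, $|\log t|$, $|\xi|$ and $|\log s|$ are $O(n)$. Use Step 2 with a large constant multiple of $n$ in place of $n$. The coordinates may be rounded, by (3.1) with $k=1$. For $p$ outside the box, (2.6) already gives $u$ to the required accuracy.

The function maximised in (2.5) is concave, with Lipschitz constant $2^{O(n)}$. Ternary search therefore gives $V$ from $O(n)$ approximate values of $u$. Finally, $0<u_{pp}=1/(sq)\le C/p$, so for $0<h\le1/2$
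$$\Big|\frac1{b(t,\xi)}-\frac{1-u(t,\xi,1-h)}h\Big|\le Ch.$$
Taking $h$ to be a small multiple of $2^{-n}$ gives $b$. ∎

### 4.3. Explicit form in case $d=1$

For the classical put, with $\mu_1=r$ and $R=a^2$, equation (2.8) becomes
$$u_t=rp\,u_p-\frac{a^2u_p^2}{2u_{pp}},\qquad u(0,p)=p,\quad u(t,0)=0,\quad u(t,1)=1.$$
The constraints (4.1) are $\varphi\le p$ and $\varphi_t\le(rp+a^2\zeta)\varphi_p+\frac12a^2\zeta^2\varphi_{pp}$. In case (I) the transform is $u=p^{1+1/\gamma}$ with $\gamma=2r/a^2$, and (2.5) returns the familiar threshold $b=\gamma/(1+\gamma)$.

## Appendix

**A1. Proof of Lemma 2.1.** We bound $w_t$ by a multiple of $\partial_{\mathbf 1}w$, in the spirit of [10], using the time scaling of [14]. Let $(t,y)\in\mathcal C$ with $s(y)<1$, and put $g:=1-s$. Brownian scaling gives
$$V(\lambda^2t,y)\ge\mathbb E\big(e^{-r\lambda^2\tau}g(y+\lambda^2m\tau+\lambda B_\tau);\mathcal E\big),$$
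with equality at $\lambda=1$. Differentiating there,
$$2tV_t=\mathbb E\big(e^{-r\tau}[-2r\tau g(Y_\tau)+(2m\tau+B_\tau)\cdot\nabla g(Y_\tau)];\mathcal E\big).$$
On the convex set $\{s\le1\}$, $g$ and its first two derivatives are bounded. Since $\mathbb E|B_\tau|^2\le C\,\mathbb E\tau$, the right-hand side is $\nabla g(y)\cdot\mathbb E(B_\tau;\mathcal E)+O(\mathbb E\tau)$. As $\mathbb EB_\tau=0$, we obtain
$$tV_t\le C(\mathbb E\tau+M),\qquad M:=\mathbb E\big(e^{|m|t+|B_\tau|}-1;\mathcal E^c\big).$$

Let $\mu_*:=\min_i\mu_i\in(0,r]$. The process $e^{-\mu_*v}s(Y_v)$ is a submartingale, so
$$1-s(y)\le V\le\mathbb E\big(e^{-\mu_*\tau}(1-s(Y_\tau))\big)+\mathbb E(s(Y_\tau)-1)^+\le\mathbb Ee^{-\mu_*\tau}-s(y)+M.$$
Hence $0<\mathbb E\tau\le CM$ and $tV_t\le CM$.

Fix $\lambda:=3\sqrt d$. Optional stopping of the martingale $e^{-\lambda^2R_{ii}v/(2t)}\cosh(\lambda B^{(i)}_v/\sqrt t)$ gives
$$\mathbb E\big(\cosh(\lambda B_\tau^{(i)}/\sqrt t)-1\big)\le C\,\mathbb E\tau/t.$$
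For $a\ge1$, on $\{|B_\tau|>a\sqrt t\}$ we have $e^{|B_\tau|}\le Ce^{-a}\sum_i(\cosh(\lambda B^{(i)}_\tau/\sqrt t)-1)$. This event thus contributes at most $Ce^{-a}M/t$ to $M$. With $a=A+|\log t|$ and $A$ a large constant, the contribution is at most $M/2$. Therefore
$$0<M\le C\ell(t)\sqrt t\ \mathbb P\big(\mathcal E^c,\ |B_\tau|\le a\sqrt t\big).$$

The last event has positive probability, which forces $\log s(y)\ge-|m|t-a\sqrt t$. This is the first assertion. By (2.2), $\mathbb P(\mathcal E^c)\le1-p=\partial_{\mathbf 1}w-w$, so
$$w_t\le C\ell(t)t^{-1/2}\,\partial_{\mathbf 1}w\quad\text{on }\mathcal C\cap\{s<1\}.$$
Consequently $w$ stays zero along any curve which starts in $\mathcal S$ and moves with velocity $-C\ell(t)t^{-1/2}\mathbf 1$ as $t$ increases. Since $b$ is non-increasing in $t$, the second assertion follows. ∎

**A2. Proof of Lemma 2.2.** We first show that $f\ge c$ on $\mathcal S$. In case (A), $f=r(1-s)+\mu\cdot x\ge\mu_*$ there.

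In case (I), suppose that $y^k\in\mathcal S$ and $f(y^k)\to0$. Along a subsequence, $w(y^k+\cdot)$ converges locally in $C^1$ to some $w_\infty\ge0$ with $w_\infty(0)=0$. Likewise $f(y^k+\cdot)\to f_\infty=r-\sum_ic_ie^{y_i}$, with $c_i\ge0$ and $\sum_ic_i=r$. On the smooth domain $\{f_\infty<0\}$, whose boundary contains $0$, we have $(r-\mathcal G)w_\infty=-f_\infty>0$. Hopf's lemma gives $\nabla w_\infty(0)\ne0$, which is impossible at a minimum.

Thus $c\le f\le C$ near $\mathcal S$ in both cases. Now let $0<\delta=\delta(t,y)\le4\varrho(t)$. By Lemma 2.1, $\log b$ changes by at most $C\varepsilon_0\delta$ over time intervals of length $2\delta^2$ around $t$. The constants in steps 1–3 below do not depend on $\varepsilon_0$, once it is small.

1. We have $w\ge0$, $|\mathcal Lw|\le C$ and $w(t+\delta^2,y-2\delta\mathbf 1)=0$. The Harnack inequality gives $w(t,y)\le C\delta^2$. For $\delta\le2\varrho(t)$, interior estimates then give $|\nabla w|\le C\delta$ and $|D^2w|\le C$. This proves the upper bounds.

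2. Next, $w(t,y)\ge c\delta^2$, by Caffarelli's argument [3]. Take $(t,y_1)\in\mathcal C$ with $y_1$ close to $y-\delta\mathbf 1$, and the backward cylinder of radius $\delta$ at $(t,y_1)$. For small $c$, the function $w(\bar t,\bar y)-c(|\bar y-y_1|^2+t-\bar t)$ is a subsolution of $\partial_t-\mathcal G$ in the part of the cylinder lying in $\mathcal C$. It is positive at $(t,y_1)$ and non-positive on $\mathcal S$. So $w\ge c\delta^2$ somewhere on the parabolic boundary of the cylinder. Monotonicity gives $w(t,y_1+\delta\mathbf 1)\ge c\delta^2$. Now let $y_1\to y-\delta\mathbf 1$.

3. Let $\delta\le\varrho(t)$, and consider the line through $y$ in direction $\mathbf 1$ at time $t-\delta^2$. At its intersection with the free boundary, $w=\partial_{\mathbf 1}w=0$. By Taylor's formula and steps 1 and 2, $\partial_{\mathbf 1}^2w\ge c$ at a point of the line where $\log(s/b)\in[c\delta,\delta]$. There $q=\partial^2_{\mathbf 1}w-\partial_{\mathbf 1}w\ge c/2$ if $\varepsilon_0$ is small.

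For small $\varepsilon_0$, a neighbourhood of radius $c'\delta$ of the segment joining this point to $y$ stays in $\mathcal C$ during $[t-2\delta^2,t]$. The Harnack inequality for $q\ge0$ gives $q(t,y)\ge c$. ∎

**A3. Proof of Lemma 2.3.** (i) In the layer use Lemma 2.2. Outside the layer, in case (I), all $\Gamma_{ij}$ are bounded by interior estimates.

In case (A) split $\Gamma_{ij}=\Gamma^H_{ij}+\Gamma_{ij}^U$ according to (2.1). The reward is a convex function of $s$, so $\Gamma^H_{ij}\ge0$. The sum $\sum_{i,j}\Gamma_{ij}^H=\partial_K^2H$ is $e^{-rt}$ times the density of $\log s(Y_t)$ at $0$. This density is at most $Ct^{-1/2}$ everywhere, because given $\xi(Y_t)$ the variable $\log s(Y_t)$ is Gaussian with variance $ct$.

Since $0\le U\le rt$, interior estimates give $|\Gamma^U_{ij}|\le Ct/\varrho^2\le C\ell^2$ outside the layer. This proves (i). Moreover $U$, extended by zero to negative times, solves $\mathcal LU=0$ on $\{s>1\}$. Interior estimates at scale $t^{1/4}$ then give, outside the layer,
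$$|\Gamma^U_{ij}|\le C\ell(t)^21_{\{\log s\le t^{1/4}\}}+C\sqrt t.\tag{A.1}$$

(ii) Before $\tau$, the process $e^{-rv}F(t-v,Y_v)$ is a local supermartingale. Fatou's lemma settles case (I). In case (A), $F$ is bounded below for times at least $\epsilon$, by (i). Hence
$$F(t,y)\ge-\mathbb E\big(e^{-r(t-\epsilon)}F^-(\epsilon,Y_{t-\epsilon});\ \tau>t-\epsilon\big).$$
By Lemma 2.1 and the density bound above, the indicator term contributes $O(\ell(\epsilon)^2\epsilon^{1/4})$. Since $q\ge0$ and $\mathcal Lq=0$, the other term contributes at most $\eta(\epsilon)(1+q(t,y))$. Let $\epsilon\downarrow0$.

(iii) The partial derivatives of $V$ in $y$ are non-positive, so $V+|\nabla V|\le p$. For large $A$, the functions $Aq\pm\Gamma_{ij}$ and $Aq-p$ are non-negative in the layer. They satisfy the hypotheses of (ii), by $\Gamma^H_{ij}\ge0$, (A.1) and (2.3). Hence $p+|\Gamma_{ij}|\le Cq$. The bounds on $D^2V$, $V_t$ and $\partial_{y_i}p=-\sum_j\Gamma_{ij}$ follow.

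In case (I) the last inequality is implied by $p\le Cq$. In case (A),
$$\mathcal L(p-p^2)=|\nabla p|_R^2+rp^2\le Cq/\sqrt t,\qquad\mathcal L(\sqrt t\,q)=q/(2\sqrt t).$$
By Lemma 2.2 and (2.3), part (ii) applies to $A\sqrt t\,q-p(1-p)$ for large $A$. ∎

**A4. Proof of Lemma 2.4.** If $\delta(t_0,y_0)\le\varrho(t_0)/2$, then for small $\varepsilon_1$ the set $W\cap\mathcal C$ lies in the layer, and Lemma 2.2 applies. Otherwise $W\subset\{\delta\ge\varrho/4\}$. On this set we prove a logarithmic gradient bound of the type in [27].

At a point $(t,y)$ of this set, the backward cylinder of radius $a:=c\varrho(t)$ lies in $\mathcal C$. On it, $0<q\le M:=Ct^{-1/2}$. Put $h:=\lambda a^2/\Lambda$, where $\Lambda=\Lambda(t,y)$ and $\lambda$ is a small constant. Let $q_1$ solve $\mathcal Lq_1=0$ in the whole space, starting at time $t-h$ from $q$ restricted to the ball of radius $a$ around $y$. Put $q_2:=q-q_1$.

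The function $q_2$ vanishes initially on this ball and is bounded by $M$. By the Gaussian exit estimate, on the ball of radius $a/2$,
$$|q_2|\le CMe^{-c\Lambda/\lambda}\le CMe^{-\Lambda}\le Cq(t,y).$$
Extend $q_2$ by zero to earlier times. Interior estimates give $a|\nabla q_2|+a^2|\partial_tq_2|\le Cq$ at $(t,y)$. Also $0\le q_1\le Cq$ at that point.

On the support of the initial data of $q_1$, the logarithmic derivatives of the Gaussian kernel at time $h$ are at most $C\Lambda/a$ in space and $C\Lambda^2/a^2$ in time. Combining these bounds and using $\ell\le2\Lambda$, we get
$$|\nabla\Lambda|\le C\Lambda^2/\sqrt t,\qquad|\partial_t\Lambda|\le C\Lambda^4/t.$$
For small $\varepsilon_1$, a continuity argument gives $|\Lambda-\Lambda_0|\le1$ on $W$. Hence $cq_0\le q\le Cq_0$ there. ∎
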